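\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\w}[1]{\texttt{#1}}

\title[Schubert expansions of two-row Springer fiber components]{Schubert expansions of two-row Springer fiber components in all classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

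\begin{abstract}
Springer asked how the irreducible components of a Springer fiber expand in the Schubert basis. We answer this for two-row Springer fibers of types A, C and D, and for Jordan type $(n-k,k,1)$ in type B. Each coefficient is a nonnegatively weighted count of reduced words, with weights read off from a cup diagram. We also give a cancellation-free expansion in $K$-theory. The homological expansion in type A is due to Spink--Tewari. The $K$-theoretic one is new in type A as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be the flag variety of a complex reductive group, and let $x$ be a nilpotent element of its Lie algebra. The flags fixed by $x$ form the Springer fiber $\cB_x\subseteq\cB$. Its irreducible components give a basis of the top homology of $\cB_x$, which carries Springer's representation of the Weyl group $W$. The homology of $\cB$ has a basis consisting of the Schubert classes $[X_w]$, $w\in W$. Every component $K$ therefore has an expansion
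\begin{equation}\label{eq:question}
[K]=\sum_{w\in W}c_K(w)\,[X_w],\qquad c_K(w)\in\ZZ_{\ge0}.
\end{equation}
A question going back to Springer \cite{Spr83} asks for these coefficients. One would like a rule that makes their nonnegativity visible.

Such rules are known for a few families in type A. G\"uemes \cite{Gue89} treated hook shapes. Spink--Tewari \cite{ST25} treated the Richardson tableaux of Karp--Precup \cite{KP25}. In \cite{ST26} they settled the two-row case, proving two conjectures of Sabando-Alvarez--Precup \cite{SAP26}, and showed that the degree polynomial of a two-row component is a product of roots. For another family of smooth components, Graham--Zierau \cite{GZ11} obtained localization formulas in equivariant cohomology and $K$-theory. To our knowledge, no positive rule was available for two-row Springer fibers outside type A, and none in $K$-theory for two-row fibers of any type.

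The components of two-row Springer fibers are labeled by cup diagrams, see \cite{Fun03,SW12} for type A and \cite{ES16,Wil18} for types C and D. Im--Lai--Wilbert \cite{ILW} attached explicit relations between subspaces to each diagram of type D. They identified the resulting varieties with the components by showing, through an induction over isotropic subquotients, that they are iterated $\PP^1$-bundles.

In this article we use that method to answer Springer's question for all two-row Springer fibers of types A, C and D. In type B no nilpotent element has exactly two Jordan blocks, and we treat the Jordan types $(n-k,k,1)$ instead. The answer has the same form in all four types (Theorem~\ref{thm:main}). The diagram of a $d$-dimensional component $K$ gives vectors $\gamma_1,\dots,\gamma_d$, which we expand in simple coroots as $\gamma_l=\sum_r\gamma_l^{(r)}\alpha_r^\vee$. Then, for $w$ of length $d$,
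\[
c_K(w)=\sum_{w=s_{r_1}\cdots s_{r_d}}\gamma_1^{(r_1)}\cdots\gamma_d^{(r_d)}.
\]
We also expand the structure sheaf $\cO_K$ in Schubert structure sheaves. The signs alternate, as a theorem of Brion \cite{Bri02} predicts, and our rule involves no cancellation. Springer's question for arbitrary Jordan type remains open.

The proof has two steps. First we build each component as an iterated $\PP^1$-bundle and observe that every stage comes from a vector bundle with trivial class in $K$-theory. It follows that the Hilbert polynomial of $K$ is a product of linear factors. Then we show that, because the arcs of a diagram do not cross, this factorization lifts to the $0$-Hecke algebra. Unlike \cite{ILW}, we remove an innermost cup at each stage rather than the first vertex. In type A this reduction is familiar from Cautis--Kamnitzer \cite{CK08}. To move between types we use the bilinear form on $\im x$ known from Kraft--Procesi \cite{KP82}. Viewing $K$-theory classes as combinations of Demazure operators goes back to \cite{Dem74,KK90}.

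Section~\ref{sec:main} fixes notation, states the main theorem and gives examples. Section~\ref{sec:proof} contains the proof, and ends by matching our labels with those of \cite{Fun03,SW12,ILW}.

\section{The main result}\label{sec:main}

\subsection{Nilpotent elements and Springer fibers}

Fix $m\ge0$ and one of the types A, B, C, D. Let $V$ be a complex vector space of dimension $m$ in type A, $2m+1$ in type B, and $2m$ in types C and D. Outside type A it carries a nondegenerate form $(\cdot,\cdot)$, which is alternating in type C and symmetric in types B and D. In type A we call every subspace $U$ isotropic and put $U^\perp=V$.

Let $\cB$ be the variety of isotropic flags $0=F_0\subset F_1\subset\dots\subset F_m$ with $\dim F_i=i$. In type D with $m\ge1$ it has two connected components. Each is a flag variety of $\mathrm{SO}(V)$, and we identify the two by a reflection of $V$ when we speak of Schubert classes. In this type we write $\tau$ for the involution of $\cB$ that replaces $F_m$ by the other maximal isotropic subspace containing $F_{m-1}$.

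Let $x$ be a nilpotent endomorphism of $V$, skew-adjoint outside type A. Its Springer fiber is the reduced variety
\[
\cB_x=\{F_\bullet\in\cB\mid xF_i\subseteq F_{i-1}\text{ for }1\le i\le m\}.
\]
It is equidimensional, of dimension $d=\frac12(\dim Z(x)-m)$, where $Z(x)$ is the centralizer of $x$ \cite{Spa82}. In particular $d=0$ if and only if $x$ is regular.

\begin{defn}
Put $n=m$ in type A and $n=2m$ otherwise. We call $x$ \emph{admissible} if it is regular, or if its Jordan type is as follows, with $n-k\ge k\ge1$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\text{type}&\mathrm A&\mathrm B&\mathrm C&\mathrm D\\ \hline
\text{Jordan type}&(n-k,k)&(n-k,k,1)&(n-k,k)&(n-k,k)\\
d&k&\lfloor k/2\rfloor+1&\lceil k/2\rceil&\lfloor k/2\rfloor
\end{array}
\end{equation}
\end{defn}

The parts $n-k$ and $k$ are equal or both odd in types B and D, and they are equal or both even in type C. The last row of \eqref{eq:table} follows from the standard formulas for $\dim Z(x)$ \cite[\S6.1]{CM93}. From now on $x$ is admissible.

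\subsection{Schubert classes}

Let $e_1,\dots,e_m$ be the standard basis of $\QQ^m$, with the standard pairing $\langle\cdot,\cdot\rangle$. The simple roots are $\alpha_r=e_r-e_{r+1}$ for $r<m$, together with $\alpha_m=e_m$, $2e_m$, $e_{m-1}+e_m$ in types B, C, D respectively. (There are no roots in type D for $m\le1$.) We write $\alpha_r^\vee=2\alpha_r/\langle\alpha_r,\alpha_r\rangle$ for the coroots, $s_r\in W$ for the simple reflections, and $\ell$ for the length function.

A \emph{line of type $r$} in $\cB$ is obtained by varying $F_r$ and fixing the other subspaces. The one exception is $r=m$ in type D, where the lines of type $m$ are the images under $\tau$ of the lines of type $m-1$. For $\lambda\in\ZZ^m$ put
\[
\cL_\lambda=\bigotimes_{i=1}^m(F_i/F_{i-1})^{\otimes(-\lambda_i)}.
\]
This line bundle has degree $\langle\lambda,\alpha_r^\vee\rangle$ on lines of type $r$. The \emph{Hilbert polynomial} of a closed subvariety $Z\subseteq\cB$ is $h_Z(\lambda)=\chi(Z,\cL_\lambda)$.

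The Schubert variety $X_w$ has dimension $\ell(w)$. If $ws_r>w$, then $X_{ws_r}$ is the union of the lines of type $r$ that meet $X_w$. The classes $\cO_w=[\cO_{X_w}]$ form a basis of the Grothendieck group of the flag variety.

\subsection{Cup diagrams}

We write diagrams as words.

\begin{defn}\label{def:diagram}
A \emph{skeleton} is a word consisting of some letters \w{|}, followed by $p$ copies of \w{[]}, followed by $q$ letters \w{>}. A \emph{diagram} is a word obtained from a skeleton by repeatedly inserting \w{()} at arbitrary places. It is
\begin{itemize}
\item of type A if $p=q=0$;
\item of type B if $q\le2$, and $p=0$ unless $q=2$;
\item of type C if $q\le1$, and $p=0$ unless $q=1$;
\item of type D if $q=0$.
\end{itemize}
A matched pair of round brackets is a \emph{cup}, a matched pair of square brackets is a \emph{marked cup}, a letter \w{>} is a \emph{half-cup}, and a letter \w{|} is a \emph{ray}. Cups, marked cups and half-cups are called \emph{arcs}. Let $I(x)$ be the set of diagrams of the given type with $m$ letters and $d=\dim\cB_x$ arcs.
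\end{defn}

Only cups can lie inside a cup or a marked cup. Marked cups are as in \cite{ES16,ILW}, and half-cups are drawn as in \cite{SaW18}.

\begin{defn}\label{def:vectors}
To each arc we attach a vector. A cup in positions $i<j$ gives $e_i-e_j$, and a marked cup gives $e_i+e_j$. A half-cup in position $i$ gives $e_i$, except that the rightmost half-cup in type B gives $2e_i$.

For $a\in I(x)$, let $\gamma_1,\dots,\gamma_d$ be the vectors of the arcs of $a$, ordered by the position of their first letter, from left to right. Write
\[
\gamma_l=\sum_r\gamma_l^{(r)}\alpha_r^\vee,\qquad \supp\gamma_l=\{r\mid\gamma_l^{(r)}\ne0\}.
\]
\end{defn}

Each $\gamma_l$ is a positive coroot, so the $\gamma_l^{(r)}$ are nonnegative integers, with one exception. In type B the left one of two half-cups gives $e_i=\alpha_i^\vee+\dots+\alpha_{m-1}^\vee+\frac12\alpha_m^\vee$.

\begin{ex}
The word \w{|[()]>()} is the following diagram of type C.
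\[
\begin{tikzpicture}[scale=.7]
\draw (.5,0) rectangle (8.7,-1.5);
\foreach \i in {1,...,8} \node at (\i,.3) {\footnotesize $\i$};
\draw[thick] (1,0)--(1,-1.5);
\draw[thick] (2,0) .. controls +(0,-1.4) and +(0,-1.4) .. (5,0);
\node at (3.5,-1.05) {\tiny $\blacksquare$};
\draw[thick] (3,0) .. controls +(0,-.7) and +(0,-.7) .. (4,0);
\draw[thick] (6,0) .. controls +(0,-1) and +(-1.5,0) .. (8.7,-1.05);
\draw[thick] (7,0) .. controls +(0,-.7) and +(0,-.7) .. (8,0);
\end{tikzpicture}
\]
Its vectors are $\gamma_1=e_2+e_5$, $\gamma_2=e_3-e_4$, $\gamma_3=e_6$ and $\gamma_4=e_7-e_8$.
\end{ex}

\subsection{The Schubert expansion}

\begin{defn}\label{def:path}
Let $a\in I(x)$ and $w\in W$. An \emph{$a$-path to $w$} is a sequence $1=v_{d+1},v_d,\dots,v_1=w$ in $W$ in which each step $v_{l+1}\to v_l$ is of one of two kinds.
\begin{enumerate}
\item[(i)] $v_l=s_rv_{l+1}>v_{l+1}$ for some $r\in\supp\gamma_l$. This step has weight $\gamma_l^{(r)}$.
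\item[(ii)] $v_l=v_{l+1}$. This step has weight $-1+\sum_r\gamma_l^{(r)}$, the sum being over all $r$ with $s_rv_l>v_l$.
\end{enumerate}
The weight of a path is the product of the weights of its steps. Let $\kappa_a(w)$ be the total weight of all $a$-paths to $w$.
\end{defn}

By a $\PP^1$-bundle we mean a smooth projective morphism with fibers $\PP^1$. An \emph{iterated $\PP^1$-bundle of length $d$} is a variety that maps to a point by a composition of $d$ such morphisms.

\begin{thm}\label{thm:main}
Let $x$ be admissible, and let $K$ be an irreducible component of $\cB_x$.
\begin{enumerate}
\item[(a)] $K$ is an iterated $\PP^1$-bundle of length $d$. There is a unique $a\in I(x)$, called the diagram of $K$, whose vectors satisfy
\begin{equation}\label{eq:hilbert}
h_K(\lambda)=\prod_{l=1}^d\bigl(1+\langle\lambda,\gamma_l\rangle\bigr).
\end{equation}
Every element of $I(x)$ is the diagram of some component.
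\item[(b)] In the homology of the flag variety,
\[
[K]=\sum_{(r_1,\dots,r_d)}\gamma_1^{(r_1)}\cdots\gamma_d^{(r_d)}\,[X_{s_{r_1}\cdots s_{r_d}}],
\]
where the sum is over all reduced words of length $d$.
\item[(c)] Every step of every $a$-path has nonnegative weight, and in the Grothendieck group
\[
[\cO_K]=\sum_{w\in W}(-1)^{d-\ell(w)}\,\kappa_a(w)\,\cO_w.
\]
\end{enumerate}
\end{thm}

Outside type A, distinct components can have the same diagram. This happens when an element of $Z(x)$ exchanges them.

The tower structure in (a) was known in types A, C and D \cite{Fun03,ES16,Wil18,ILW}. We prove it again because we need to follow the tautological bundles through the tower. In type A, the leading term of \eqref{eq:hilbert} and a positive rule for \eqref{eq:question} are due to \cite{ST26}.

In the examples we abbreviate $\cO_{s_2s_3}$ to $\cO_{23}$, and so on. The homology class is obtained by keeping the terms of length $d$.

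\begin{ex}
In type A with Jordan type $(3,3)$, the diagram \w{((()))} has $\gamma_1=\alpha_1^\vee+\dots+\alpha_5^\vee$, $\gamma_2=\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee$ and $\gamma_3=\alpha_3^\vee$. Hence
\begin{align*}
[\cO_K]={}&\cO_{123}+\cO_{323}+\cO_{523}+2\cO_{243}+\cO_{143}+\cO_{343}+\cO_{543}\\
&-4\cO_{23}-4\cO_{43}-\cO_{13}-\cO_{53}+3\cO_3.
\end{align*}
\end{ex}

\begin{ex}
Here are all the classes for three Springer fibers of dimension two.
\[
\begin{array}{c|c|l|l}
\text{Jordan type}&a&\gamma_1,\ \gamma_2&[\cO_K]\\ \hline
(3,3,1)\text{ in }\mathrm B_3&\w{()>}&e_1-e_2,\ 2e_3&\cO_{13}\\
&\w{>()}&2e_1,\ e_2-e_3&2\cO_{12}+\cO_{32}-2\cO_2\\
&\w{|>{}>}&e_2,\ 2e_3&\cO_{23}\\ \hline
(3,3)\text{ in }\mathrm C_3&\w{()>}&e_1-e_2,\ e_3&\cO_{13}\\
&\w{>()}&e_1,\ e_2-e_3&\cO_{12}+\cO_{32}-\cO_2\\
&\w{[]>}&e_1+e_2,\ e_3&\cO_{13}+2\cO_{23}-2\cO_3\\ \hline
(4,4)\text{ in }\mathrm D_4&\w{()()}&e_1-e_2,\ e_3-e_4&\cO_{13}\\
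&\w{()[]}&e_1-e_2,\ e_3+e_4&\cO_{14}\\
&\w{(())}&e_1-e_4,\ e_2-e_3&\cO_{12}+\cO_{32}-\cO_2\\
&\w{[()]}&e_1+e_4,\ e_2-e_3&\cO_{12}+\cO_{42}-\cO_2\\
&\w{[]()}&e_1+e_2,\ e_3-e_4&\cO_{13}+2\cO_{23}+\cO_{43}-3\cO_3\\
&\w{[][]}&e_1+e_2,\ e_3+e_4&\cO_{14}+2\cO_{24}+\cO_{34}-3\cO_4
\end{array}
\]
\end{ex}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Lines in Springer fibers}

Let $Y_r$ be the union of the lines of type $r$ contained in $\cB_x$. Directly from the definitions,
\begin{align*}
Y_r&=\{F_\bullet\in\cB_x\mid xF_{r+1}\subseteq F_{r-1}\}&&\text{for }r<m,\\
Y_m&=\{F_\bullet\in\cB_x\mid xF_{m-1}^\perp\subseteq F_{m-1}\}&&\text{in types B and C},\\
Y_m&=\tau(Y_{m-1})&&\text{in type D}.
\end{align*}
For the second line, note that $F_{m-1}^\perp/F_{m-1}$ is spanned by its isotropic vectors. For the third, note that $\tau$ preserves $\cB_x$, because a nilpotent element of $\mathfrak{so}_2$ is zero. In particular each $Y_r$ is closed.

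\begin{lemma}\label{lem:lines}
If $d>0$, then every irreducible component of $\cB_x$ is an irreducible component of some $Y_r$.
\end{lemma}

\begin{proof}
Let $F_\bullet\in\cB_x$, with Borel subalgebra $\mathfrak b$. An element of the nilradical of $\mathfrak b$ is regular if and only if all its simple root components are nonzero \cite{Kos59}. Since $x$ is not regular, its $\alpha_r$-component vanishes for some $r$. Then $x$ lies in the nilradical of the corresponding minimal parabolic subalgebra, so the line of type $r$ through $F_\bullet$ lies in $\cB_x$. Thus $\cB_x$ is the finite union of the closed sets $Y_r$.
\end{proof}

We describe $Y_r$ in three cases, which correspond to three operations on diagrams.
\[
\begin{array}{c|c|c}
\text{Case I}&\text{Case II}&\text{Case III}\\ \hline
r<m&r=m,\text{ types B and C}&r=m,\text{ type D}\\
\text{insert }\w{()}\text{ in positions }r,r+1&\text{append }\w{>}&\text{change a final }\w{()}\text{ to }\w{[]}
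\end{array}
\]
We will use the following fact. Suppose that a vector bundle $E$ has the same class as a trivial bundle in the Grothendieck ring of vector bundles. Then so do $\det E$ and every $\Sym^jE^*$, since their classes are obtained from $[E]$ by duality and $\lambda$-operations.

\subsection{Case I}

For an isotropic plane $U\subseteq\ker x$, let $x_U$ be the operator induced by $x$ on $U^\perp/U$. This space is of the same type as $V$, with $m-2$ in place of $m$.

\begin{lemma}\label{lem:planes}
Every isotropic subspace of $\ker x$ has dimension at most two, and there are at most two isotropic planes $U\subseteq\ker x$. Each $x_U$ is admissible. Suppose that $d>0$ and $m\ge2$, and that $x$ is not the element of Jordan type $(2,2,1)$ in type B. Then there is such a plane $U$ with $\dim\cB_{x_U}=d-1$.
\end{lemma}

\begin{proof}
If $\dim\ker x\le1$, there is nothing to prove, so let $x$ be as in \eqref{eq:table}. In type A the only plane is $U=\ker x$, and $x_U$ has Jordan type $(n-k-1,k-1)$.

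In the other types $(\ker x)^\perp=\im x$, so the radical of the form on $\ker x$ is $\ker x\cap\im x$. Its dimension is the number of Jordan blocks of size at least two.

Let $k\ge2$. Then the radical is a plane $U$ of codimension at most one in $\ker x$, so it contains every isotropic vector of $\ker x$. We have $U^\perp=\im x+\ker x$. Hence $x_U$ has Jordan type $(n-k-2,k-2)$ in types C and D, and $(n-k-2,k-2,1)$ in type B.

Let $k=1$. In types C and D the plane $\ker x$ is not isotropic, and we have $m=1$ in type C and $d=0$ in type D. In type B, the space $V$ is the orthogonal sum of a single Jordan block and a hyperbolic plane $H\subseteq\ker x$. If $m=1$, there is no isotropic plane. If $m\ge2$, there are exactly two in $\ker x$, each spanned by the kernel of the single block and an isotropic line of $H$. For both of them $x_U$ is regular.

The last assertion now follows from \eqref{eq:table}.
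\end{proof}

\begin{prop}\label{prop:I}
Let $r<m$. Then $Y_r$ is a $\PP^1$-bundle over the disjoint union of the varieties $\cB_{x_U}$, where $U$ runs over the isotropic planes in $\ker x$. If $K$ is the preimage of a component $K'$ of $\cB_{x_U}$, then
\[
h_K(\lambda)=(1+\lambda_r-\lambda_{r+1})\,h_{K'}(\lambda_1,\dots,\lambda_{r-1},\lambda_{r+2},\dots,\lambda_m).
\]
\end{prop}

\begin{proof}
Let $F_\bullet\in Y_r$. The kernel $U$ of $x\colon F_{r+1}\to F_{r-1}$ is isotropic of dimension at least two. By Lemma~\ref{lem:planes} it is a plane, so we have an exact sequence
\begin{equation}\label{eq:seqI}
0\to U\to F_{r+1}\xrightarrow{\ x\ }F_{r-1}\to0.
\end{equation}
As there are finitely many such planes, $U$ is locally constant on $Y_r$. Put
\[
G_j=\begin{cases}x^{-1}F_j\cap F_{r+1}&\text{if }0\le j\le r-1,\\ F_{j+2}&\text{if }r-1\le j\le m-2.\end{cases}
\]
The two formulas agree for $j=r-1$. Each $G_j$ is isotropic of dimension $j+2$, and $G_0=U$. Moreover $xG_j\subseteq G_{j-1}$ for $j\ge1$. Indeed, for $j\le r-1$ we have $xG_j=F_j\subseteq x^{-1}F_{j-1}\cap F_{r+1}$, and for larger $j$ it is clear. So $F'_j=G_j/U$ defines a point of $\cB_{x_U}$.

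Conversely, let $F'_\bullet\in\cB_{x_U}$, and let $G_j\subseteq U^\perp$ be the preimage of $F'_j$. Since $G_j$ is isotropic, Lemma~\ref{lem:planes} gives $G_j\cap\ker x=U$. Put
\[
F_j=xG_j\quad(j\le r-1),\qquad F_j=G_{j-2}\quad(j\ge r+1).
\]
These subspaces are isotropic and nested, $\dim F_j=j$, and $xF_{r+1}=F_{r-1}$. We also have $xF_j\subseteq F_{j-1}$ for $1\le j\le r-1$ and for $j\ge r+2$. Hence every choice of $F_r$ between $F_{r-1}$ and $F_{r+1}$ gives a point of $Y_r$.

Apart from the choice of $F_r$, the two constructions are inverse to each other. They are morphisms, because all kernels, images and intersections involved have constant dimension. Thus the part of $Y_r$ belonging to $U$ is the bundle of lines in $E=F_{r+1}/F_{r-1}$ over $\cB_{x_U}$.

By \eqref{eq:seqI}, the class of $E$ is that of the trivial bundle $U$. For $j<r$, the map $x$ identifies $F'_j/F'_{j-1}$ with $F_j/F_{j-1}$. For $j>r+1$ we have $F_j/F_{j-1}=F'_{j-2}/F'_{j-3}$. Let $\lambda'$ be obtained from $\lambda$ by deleting $\lambda_r$ and $\lambda_{r+1}$. If $\lambda_r\ge\lambda_{r+1}$, then $\cL_\lambda$ has no higher direct images under $K\to K'$, and its direct image is
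\[
\cL_{\lambda'}\otimes\Sym^{\lambda_r-\lambda_{r+1}}E^*\otimes(\det E)^{\otimes(-\lambda_{r+1})}.
\]
The class of this bundle is $(1+\lambda_r-\lambda_{r+1})[\cL_{\lambda'}]$. This proves the formula for $\lambda_r\ge\lambda_{r+1}$, and both sides are polynomials.
\end{proof}

\subsection{Case II}

Let $V$ be of type B or C, and let $d>0$. Then $\ker x$ has dimension three in type B and two in type C. So $V'=\im x$ has dimension $2m-2$. We equip it with the form
\[
(xu,xv)'=(u,xv)=-(xu,v).
\]
This form is well defined and nondegenerate, and $x'=x|_{V'}$ is skew-adjoint for it. It is alternating if $V$ has type B, and symmetric if $V$ has type C. Thus $V'$ has type C or D respectively. The Jordan type of $x'$ is $(n-k-1,k-1)$. Hence $x'$ is admissible, and $\dim\cB_{x'}=d-1$ by \eqref{eq:table}.

\begin{prop}\label{prop:II}
Forgetting $F_m$ makes $Y_m$ a $\PP^1$-bundle over $\cB_{x'}$. If $K$ is the preimage of a component $K'$ of $\cB_{x'}$, then
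\[
h_K(\lambda)=\bigl(1+\langle\lambda,\alpha_m^\vee\rangle\bigr)\,h_{K'}(\lambda_1,\dots,\lambda_{m-1}),
\]
where $\alpha_m^\vee=2e_m$ in type B and $\alpha_m^\vee=e_m$ in type C.
\end{prop}

\begin{proof}
Let $F_\bullet\in Y_m$. Since $\dim F_{m-1}^\perp-\dim F_{m-1}=\dim\ker x$, the inclusion $xF_{m-1}^\perp\subseteq F_{m-1}$ gives an exact sequence
\begin{equation}\label{eq:seqII}
0\to\ker x\to F_{m-1}^\perp\xrightarrow{\ x\ }F_{m-1}\to0.
\end{equation}
So $F_{m-1}\subseteq V'$ and $x^{-1}F_{m-1}=F_{m-1}^\perp$. The latter shows that $F_{m-1}$ is isotropic for $(\cdot,\cdot)'$. Therefore $(F_1,\dots,F_{m-1})\in\cB_{x'}$.

Conversely, let $(F_1,\dots,F_{m-1})\in\cB_{x'}$. Isotropy for $(\cdot,\cdot)'$ means that $x^{-1}F_{m-1}\subseteq F_{m-1}^\perp$, and equality holds for dimension reasons. As $F_{m-1}$ is $x$-stable, it lies in $x^{-1}F_{m-1}$, so it is isotropic in $V$. Every isotropic line in $E=F_{m-1}^\perp/F_{m-1}$ then gives a point of $Y_m$.

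By \eqref{eq:seqII}, the class of $E$ is trivial. In type C the bundle $E$ has rank two, and $Y_m=\PP(E)$. For $\lambda_m\ge0$, the derived direct image of $(F_m/F_{m-1})^{\otimes(-\lambda_m)}$ is $\Sym^{\lambda_m}E^*$, whose class is $1+\lambda_m$.

In type B the bundle $E$ has rank three. Here $Y_m\subset\PP(E)$ is the smooth conic bundle cut out by the quadratic form, which is a section of $\cO(2)$. For $\lambda_m\ge2$, the derived direct image has class
\[
[\Sym^{\lambda_m}E^*]-[\Sym^{\lambda_m-2}E^*]=\binom{\lambda_m+2}{2}-\binom{\lambda_m}{2}=1+2\lambda_m.
\]
In both types the formula follows from the projection formula and polynomiality.
\end{proof}

\subsection{Case III}

In type D, the involution $\tau$ fixes $F_1,\dots,F_{m-1}$. The two isotropic lines in the plane $F_{m-1}^\perp/F_{m-1}$ are dual to each other, so $\tau$ carries $F_m/F_{m-1}$ to its dual. Hence, for every component $K$ of $\cB_x$, the variety $\tau K$ is again a component, and
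\begin{equation}\label{eq:III}
h_{\tau K}(\lambda)=h_K(\lambda_1,\dots,\lambda_{m-1},-\lambda_m).
\end{equation}

\subsection{Iterated $\PP^1$-bundles and their diagrams}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
A diagram of a given type and length is determined by its vectors. So uniqueness follows from unique factorization of polynomials. We prove the other statements by induction on $m$, for all types at once. If $d=0$, then $K$ is a point and $I(x)$ consists of the word $\w{|}\cdots\w{|}$. Assume that $d>0$.

Let $K$ be a component of $\cB_x$. By Lemma~\ref{lem:lines}, it is a component of some $Y_r$.

In Cases I and II, Propositions~\ref{prop:I} and~\ref{prop:II} show that $K$ is a $\PP^1$-bundle over a component $K'$ of a smaller admissible Springer fiber. By induction, $K'$ is an iterated $\PP^1$-bundle with a diagram $a'$, which has $\dim K'=d-1$ arcs. In Case I, let $a$ be obtained from $a'$ by inserting \w{()} in positions $r,r+1$. In Case II, let $a$ be obtained by appending \w{>}. Insertion preserves the type of a diagram. Appending \w{>} turns a diagram of type D into one of type C, and a diagram of type C into one of type B. So $a\in I(x)$, and the two propositions give \eqref{eq:hilbert}.

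In Case III, the variety $\tau K$ is a component of $Y_{m-1}$. By Case I it has a diagram ending in \w{()}. Replacing these two letters by \w{[]} gives a diagram of type D, and \eqref{eq:III} shows that it is the diagram of $K$.

Conversely, let $a\in I(x)$. We distinguish three situations.

Suppose that $a$ is not a skeleton. Then it contains \w{()} in some positions $r,r+1$, and deleting these letters gives a diagram $a'$. We have $m\ge2$. Also, $x$ is not of Jordan type $(2,2,1)$ in type B, since there $m=d=2$ and the only diagram consists of two half-cups. Lemma~\ref{lem:planes} provides $U$ with $a'\in I(x_U)$. By induction, $a'$ is the diagram of a component $K'$ of $\cB_{x_U}$. The preimage of $K'$ in $Y_r$ is closed and irreducible of dimension $d$. It is therefore a component of $\cB_x$, and its diagram is $a$.

Suppose that $a$ is a skeleton with $q>0$. Then the type is B or C, and deleting the last letter gives an element of $I(x')$. We conclude in the same way, using Proposition~\ref{prop:II}.

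Suppose that $a$ is a skeleton with $q=0$. Then $p=d>0$, so the type is D and $a$ ends in \w{[]}. Replace these letters by \w{()}. By the first situation, the new word is the diagram of a component $K$. By \eqref{eq:III}, the diagram of $\tau K$ is $a$.
\end{proof}

\subsection{Products in the $0$-Hecke algebra}

Let $\cH$ be the $0$-Hecke algebra of $W$ over $\QQ$. It has a basis $T_w$, $w\in W$. Writing $T_r=T_{s_r}$, its multiplication is determined by $T_1'=1$ for the basis element $T_1'$ attached to the identity of $W$, and by
\begin{equation}\label{eq:hecke}
T_rT_v=\begin{cases}T_{s_rv}&\text{if }s_rv>v,\\ T_v&\text{if }s_rv<v.\end{cases}
\end{equation}
The algebra $\cH$ acts on the group algebra $\bigoplus_{\lambda\in\ZZ^m}\QQ z^\lambda$ by the Demazure operators
\[
T_r\cdot f=\frac{f-z^{-\alpha_r}s_r(f)}{1-z^{-\alpha_r}}.
\]
Let $\varepsilon$ be the linear form with $\varepsilon(z^\lambda)=1$ for all $\lambda$. For $\xi\in\cH$ put $h_\xi(\lambda)=\varepsilon(\xi\cdot z^\lambda)$. The Demazure character formula \cite{Dem74}, \cite[\S3.3]{BK05} gives
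\[
h_{T_w}(\lambda)=\chi(X_w,\cL_\lambda)\qquad\text{for all }w\in W,\ \lambda\in\ZZ^m.
\]
The rational Grothendieck group of the flag variety is spanned by the classes $[\cL_\lambda]$, by Borel's presentation of its cohomology and the Chern character. The pairing $\chi(\cdot\otimes\cdot)$ on it is nondegenerate. So a class is determined by its Hilbert polynomial, and for rational numbers $b_w$ we obtain
\begin{equation}\label{eq:criterion}
[\cO_K]=\sum_wb_w\cO_w\quad\Longleftrightarrow\quad h_K=h_\xi\ \text{ for }\ \xi=\sum_wb_wT_w.
\end{equation}

For $\gamma=\sum_r\gamma^{(r)}\alpha_r^\vee$ define
\[
C(\gamma)=1+\sum_r\gamma^{(r)}(T_r-1)\in\cH.
\]
Since $h_{T_r}(\lambda)=1+\langle\lambda,\alpha_r^\vee\rangle$, we have $h_{C(\gamma)}(\lambda)=1+\langle\lambda,\gamma\rangle$.

\begin{lemma}\label{lem:product}
Let $J$ be a set of indices with $\langle\alpha_r,\gamma\rangle=0$ for all $r\in J$. If $\xi$ lies in the unital subalgebra generated by the $T_r$ with $r\in J$, then
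\[
h_{C(\gamma)\xi}(\lambda)=\bigl(1+\langle\lambda,\gamma\rangle\bigr)\,h_\xi(\lambda).
\]
\end{lemma}

\begin{proof}
The operator $T_r$ changes exponents only by multiples of $\alpha_r$. Hence $\xi\cdot z^\lambda=\sum_\mu n_\mu z^{\lambda+\mu}$, where $\mu$ runs over $\sum_{r\in J}\ZZ\alpha_r$ and $\sum_\mu n_\mu=h_\xi(\lambda)$. Therefore
\[
h_{C(\gamma)\xi}(\lambda)=\sum_\mu n_\mu\bigl(1+\langle\lambda+\mu,\gamma\rangle\bigr),
\]
and $\langle\mu,\gamma\rangle=0$ for every $\mu$ in the sum.
\end{proof}

The next lemma is where we use that arcs do not cross.

\begin{lemma}\label{lem:nested}
Let $a\in I(x)$ and $1\le l\le d$. Put $J_l=\bigcup_{l'>l}\supp\gamma_{l'}$.
\begin{enumerate}
\item[(a)] We have $\langle\alpha_r,\gamma_l\rangle=0$ for all $r\in J_l$.
\item[(b)] There is an index $r\notin J_l$ with $\gamma_l^{(r)}\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l'>l$, and let $i<i'$ be the first positions of the arcs $l$ and $l'$.

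Suppose that the arc $l'$ is a cup ending at $j'$. Then $\supp\gamma_{l'}=\{i',\dots,j'-1\}$, and the corresponding roots involve only the coordinates $i',\dots,j'$. The arc $l$ either encloses the arc $l'$ or has all its letters to the left of it. In both cases $\gamma_l$ vanishes in these coordinates.

Suppose that the arc $l'$ is a marked cup or a half-cup. Then $\supp\gamma_{l'}\subseteq\{i',\dots,m\}$, and the corresponding roots involve only the coordinates $i',\dots,m$. This includes $\alpha_m$ in type D, where $i'\le m-1$. No cup or marked cup encloses the arc $l'$, so all letters of the arc $l$ lie to the left of $i'$. This proves (a).

We have also seen that every element of $J_l$ exceeds $i$. Definition~\ref{def:vectors} gives $\gamma_l^{(i)}\ge1$, so we may take $r=i$ in (b). The only exception is the marked cup in positions $m-1,m$ in type D. There $\gamma_l=\alpha_m^\vee$ and $J_l=\varnothing$, and we take $r=m$.
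\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $a$ be the diagram of $K$, and put
\[
\xi_a=C(\gamma_1)C(\gamma_2)\cdots C(\gamma_d).
\]
The product $C(\gamma_{l+1})\cdots C(\gamma_d)$ lies in the unital subalgebra generated by the $T_r$ with $r\in J_l$. By Lemma~\ref{lem:nested}(a), we may apply Lemma~\ref{lem:product} for $l=d,d-1,\dots,1$. This gives
\[
h_{\xi_a}(\lambda)=\prod_{l=1}^d\bigl(1+\langle\lambda,\gamma_l\rangle\bigr)=h_K(\lambda).
\]
By \eqref{eq:criterion}, the coefficient of $\cO_w$ in $[\cO_K]$ equals the coefficient of $T_w$ in $\xi_a$.

It follows from \eqref{eq:hecke} that
\[
C(\gamma_l)T_v=\sum_{r:\,s_rv>v}\gamma_l^{(r)}T_{s_rv}-\Bigl(-1+\sum_{r:\,s_rv>v}\gamma_l^{(r)}\Bigr)T_v.
\]
Expanding $\xi_a$ from the right therefore gives a sum over $a$-paths. Each path contributes its weight, times a factor $-1$ for every step of kind (ii). A path to $w$ has exactly $d-\ell(w)$ such steps. This proves the formula in (c).

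Steps of kind (i) have positive weight. Consider a step $v_{l+1}\to v_l$ of kind (ii). The element $v_l=v_{l+1}$ is a product of reflections $s_r$ with $r\in J_l$. So the index $r$ of Lemma~\ref{lem:nested}(b) satisfies $s_rv_l>v_l$. Since $\gamma_l^{(r)}\ge1$ and all other coefficients of $\gamma_l$ are nonnegative, the step has nonnegative weight. This completes (c).

Finally, filter the Grothendieck group by dimension of support. The leading terms of $[\cO_K]$ and $\cO_w$ are $[K]$ and $[X_w]$. Hence $c_K(w)=\kappa_a(w)$ for $\ell(w)=d$. The $a$-paths to such an element $w$ have only steps of kind (i). They correspond to the reduced words $(r_1,\dots,r_d)$ of $w$ with $r_l\in\supp\gamma_l$, and this gives (b).
\end{proof}

\subsection{Comparison of labels}

In \cite{Fun03,SW12} for type A, and in \cite{ILW} for type D, the components $K_b$ are labeled by cup diagrams $b$ with $d$ cups. In type D, some cups and one ray may carry a marker. After the marker on the ray is erased, $b$ becomes an element $\bar b$ of $I(x)$. Put $\delta=\frac12(j-i+1)$ for a cup or marked cup in positions $i<j$. The flags in $K_b$ satisfy the following relations.
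\begin{itemize}
\item For a cup, $F_j=x^{-\delta}F_{i-1}$.
\item For a marked cup, $F_{i-1}+x^\delta F_j=F_i$.
\item For a ray in position $i$, the subspace $F_i$ is constant on $K_b$.
\end{itemize}

\begin{prop}
The diagram of $K_b$ in the sense of Theorem~\ref{thm:main} is $\bar b$.
\end{prop}

\begin{proof}
Let $y_i\in H^2(K_b;\QQ)$ be the first Chern class of $(F_i/F_{i-1})^*$.

For a cup, $x^\delta\colon F_j\to F_{i-1}$ has the constant kernel $\ker x^\delta$. This kernel has dimension at most $2\delta$, so the map is onto. Thus $y_i+\dots+y_j=0$, and induction on $j-i$ gives $y_i+y_j=0$.

For a ray we have $y_1+\dots+y_i=0$. Only cups and rays lie to its left, so $y_i=0$ by induction on $i$.

For a marked cup, the relations of the cups inside it give $x^{\delta-1}F_{j-1}\subseteq F_i$. Hence $x^\delta$ induces an isomorphism $F_j/F_{j-1}\to F_i/F_{i-1}$, and $y_i=y_j$.

Suppose that $\sum_i\mu_iy_i=0$ with $\mu\in\ZZ^m$. By Riemann--Roch, $h_{K_b}$ is invariant under translation by $\mu$. Then \eqref{eq:hilbert} forces $\langle\mu,\gamma_l\rangle=0$ for all $l$. Applying this to the relations above, we see that each $\gamma_l$ lies in the span of the vectors of $\bar b$. Those vectors have disjoint supports, and $\gamma_l$ has the form $e_i\pm e_j$ with $i<j$. So $\gamma_l$ is one of them. Both diagrams have $d$ arcs, and hence they coincide.
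\end{proof}

\end{document}
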